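\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newcommand{\dd}{{\rm d}}
\newcommand{\tp}{{\rm T}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\title{The shapes of advected tetrahedra and larger clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cluster of tracers is drawn into a needle by a random strain, and thickened by independent Brownian displacements of its members. Pumir and Wilkinson found the resulting distribution of shapes for three particles in a plane. We treat their model for $N$ particles in $d$ dimensions. If $d=2$ or $N=3$ we obtain the distribution in closed form, for every ratio $\epsilon$ of noise to strain. For all $d$ and $N$ we determine its leading behaviour as $\epsilon\to0$. The probability that the cluster extends in $k$ directions is asymptotically proportional to $\epsilon^{\gamma_k}|\ln\epsilon|^{-k(k-2)/2}$, where $\gamma_k=(k-1)(1+\sqrt{(k+1)/3})/4$. The distribution of these shapes, and its dependence on $d$ and $N$, are found explicitly, up to one positive constant for each $k\ge3$. For tetrahedra the exponent is the irrational number $1/2+1/\sqrt3$ and, in contrast with triangles, the steady state carries a probability current.
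\end{abstract}

\section{Introduction}
\label{sec:intro}

Four tracer particles in a turbulent fluid span a tetrahedron. This is the smallest cluster which samples the deformation of the fluid in all three directions, and its shape is a standard diagnostic of the geometry of the flow \cite{PSC,FGV}. A common way to model it \cite{PSC,CP} is to let eddies of the size of the cluster act as a uniform random strain, and to let smaller eddies move each particle independently. The simplest model of this kind is that of Pumir and Wilkinson \cite{PW}. For $N$ particles in $d$ dimensions it reads
\begin{equation}
\label{model}
\dd{\bf x}_i=\dd A\,{\bf x}_i+R\,\dd{\bf r}_i\ ,\qquad R^2=\sum_{i=1}^N|{\bf x}_i-\bar{\bf x}|^2\ .
\end{equation}
The ${\bf r}_i$ are independent Brownian motions with diffusion coefficient $D_{\rm b}$, and $\dd A$ is an independent traceless symmetric white noise, with
\[
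\langle \dd A_{ij}\,\dd A_{kl}\rangle=2D_{\rm s}\left(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}-\tfrac2d\delta_{ij}\delta_{kl}\right)\dd t\ .
\]
The steady distribution of shapes depends on $\epsilon=D_{\rm b}/D_{\rm s}$.

For $d=2$ and $N=3$ the shape is a point on Kendall's sphere \cite{Ken}, and the main result of \cite{PW} is that its altitude $z$ has a density proportional to $1/(\epsilon+z^2)$. Well-formed triangles therefore occur with probability of order $\epsilon^{1/2}$. Larger sets of points were left there for future work. Wilkinson and Grant \cite{WG} later studied planar triangles in compressible flows, using an approximate propagator. We know of no solution of (\ref{model}) for tetrahedra. The obstacle is that symmetry no longer reduces the Fokker--Planck equation to a single variable.

Here we determine the weak-noise form of the distribution for every $d$ and $N$. To illustrate the result, let $I_1\ge I_2\ge I_3$ be the eigenvalues of the gyration tensor of a tetrahedron in three dimensions, normalised to have unit sum. We prove that their density satisfies
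\begin{equation}
\label{headline}
P(I)\sim c\,\frac{\epsilon^{\frac12+\frac1{\sqrt3}}}{|\ln\epsilon|^{3/2}}\;
\frac{(I_1-I_2)(I_1-I_3)(I_2-I_3)}{(I_1I_2I_3)^2}\;\Phi_3(I)
\qquad(\epsilon\to0)\ ,
\end{equation}
where $c>0$ and $\Phi_3$ is the explicit angular average (\ref{phi3}).

Several ingredients of the argument are borrowed. The symmetry of the random strain under the linear group was exploited in \cite{NRW,SS,PW}. Matching a small-scale affine recursion to a noiseless multiplicative process is the scheme of Derrida and Hilhorst for $2\times2$ matrices \cite{DH,GGG}. Treating the additive noise as a source for the Green function of the multiplicative process is Goldie's approach \cite{Gol} to Kesten's theorem \cite{Kes}. That theorem concerns the norm of the solution, and it has recently been applied to the largest eigenvalue of a matrix recursion \cite{KS}. We need several eigenvalues to be large together, and so we replace the renewal theorem by the heat kernel asymptotics of Anker and Ji \cite{AJ}.

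Section \ref{sec:shape} introduces coordinates for the shape and the special functions which we need. Section \ref{sec:strain} treats the strain alone, and computes how much time a thin needle subsequently spends as a well-formed cluster. Section \ref{sec:noise} controls the Brownian term, uniformly in $\epsilon$. The two are combined in section \ref{sec:mixed}, which contains the closed-form solutions and the general theorem. Section \ref{sec:tetra} applies the theorem to tetrahedra, and section \ref{sec:summary} is a summary.

\section{The space of shapes}
\label{sec:shape}

\subsection{Coordinates and generator}
\label{sec:gen}

Put $n=N-1$, $r=\min(d,n)$ and $s=\max(d,n)$, and assume $r\ge2$. Let $W$ be the $d\times n$ matrix with columns $(j{\bf x}_{j+1}-{\bf x}_1-\dots-{\bf x}_j)/\sqrt{j(j+1)}$. Denote its squared singular values by $g_1\ge\dots\ge g_r$, and write $T=R^2=\sum g_i$ and $I_i=g_i/T$.

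Consider functions of $W$ which are unchanged by rotations and dilations of the cluster. The action of the generator on such functions is unaffected if we add to $\dd A$ an independent isotropic antisymmetric noise, or an independent scalar noise. It is also unaffected by the choice between the It\=o and Stratonovich rules, which differ by a dilation. Measuring time in units of $1/(8D_{\rm s})$, we may therefore replace (\ref{model}) by the It\=o equation
\begin{equation}
\label{sde}
\dd W=2^{-1/2}\left(\dd Z\,W+\sqrt\kappa\,R\,\dd B\right),\qquad \kappa=\epsilon/2\ ,
\end{equation}
where $Z$ and $B$ are $d\times d$ and $d\times n$ matrices of independent standard Brownian motions.

For $\kappa>0$, $W/R$ is an elliptic diffusion on a sphere. It has a unique stationary law, with a smooth density. By uniqueness this law is invariant under $W\to OWO'$, with $O\in O(d)$ and $O'\in O(n)$. The whole shape distribution is thus determined by that of $I=(I_1,\dots,I_r)$. Conversely, a law with this invariance is stationary as soon as $\langle{\cal L}f\rangle=0$ for all invariant polynomials $f$ of $W/R$, where ${\cal L}$ is the generator. This follows by averaging over the group, since polynomials are dense in $C^2$.

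To find ${\cal L}$, take $W$ diagonal and set $g_j=0$ for $j>r$. The increments $\dd W_{ij}$ are then independent, with variances $(g_j+\kappa T)\dd t/2$. Second-order perturbation theory for $WW^\tp$ gives
\[
\dd g_i=2\sqrt{g_i}\,\dd W_{ii}+\frac12\sum_{j\le n}(g_j+\kappa T)\,\dd t
+\frac12\sum_{j\le d,\ j\ne i}\frac{g_i(g_i+\kappa T)+g_j(g_j+\kappa T)}{g_i-g_j}\,\dd t\ .
\]
Write $\partial_i=\partial/\partial g_i$. Multiples of $\sum g_i\partial_i$ annihilate functions of the shape, and on dropping them we obtain
\begin{equation}
\label{gen}
{\cal L}=\sum_{i=1}^r g_i(g_i+\kappa T)\,\partial_i^2+\sum_{i=1}^r\Bigg[\frac{s\kappa T}{2}+\sum_{j\le r,\ j\ne i}\frac{g_ig_j+\frac12\kappa T(g_i+g_j)}{g_i-g_j}\Bigg]\partial_i\ .
\end{equation}
Only $r$ and $s$ appear. Hence \emph{the stationary law of $I$ is symmetric under exchange of $d$ and $n$.}

\subsection{Spherical functions}

Let $S$ be a positive definite $k\times k$ matrix with leading principal minors $\Delta_i$, and put $\ell_i(S)=\Delta_i/\Delta_{i-1}$, with $\Delta_0=1$. For $\nu\in\mathbb R^k$ the spherical function is
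\begin{equation}
\label{psi}
\Psi_\nu(S)=\int_{O(k)}\prod_{i=1}^k\ell_i(O^\tp SO)^{\nu_i}\,\dd O\ ,
\end{equation}
where $\dd O$ is the Haar probability. It depends only on the eigenvalues of $S$. We apply such functions also to lists of eigenvalues, and to products of two positive matrices. Put $\rho_i=(k+1-2i)/4$ and $\Xi_k=\Psi_{-\rho}$.

We use the following standard facts \cite{Hel}. Two functions $\Psi_\nu$ and $\Psi_{\nu'}$ coincide exactly when $\nu'+\rho$ is a permutation of $\nu+\rho$. Also $\Xi_k(S^{-1})=\Xi_k(S)$, and
\begin{equation}
\label{product}
\int_{O(k)}\Psi_\nu(O^\tp SO\,S')\,\dd O=\Psi_\nu(S)\,\Psi_\nu(S')\ .
\end{equation}
On the chamber $x_1\ge\dots\ge x_k$ one has the estimates \cite{AJ,NPP}
\begin{align}
\Xi_k(e^x)&\asymp e^{-\rho\cdot x}\prod_{i<j}(1+x_i-x_j)\ ,\label{xi}\\
\Psi_\nu(e^x)&\asymp e^{\nu\cdot x}\qquad\text{if }\nu_{i+1}-\nu_i<\tfrac12\text{ for all }i\ .\label{regular}
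\end{align}
Here $\asymp$ means that the ratio lies between two positive constants.

The shape of a needle corresponds to the unit vector $\omega$ along $(k-1,-1,\dots,-1)$. Define
\begin{equation}
\label{gamma}
\sigma_k=\sqrt{\frac{k+1}3}\ ,\qquad \gamma_k=\frac{(k-1)(1+\sigma_k)}4\ .
\end{equation}
Since $|\rho|^2=k(k^2-1)/48$, we have $|\rho|\omega=\frac14\sigma_k(k-1,-1,\dots,-1)$. The vector $\alpha=\alpha^{(k)}=-\rho-|\rho|\omega$ has zero sum, and its components are
\begin{equation}
\label{alpha}
\alpha_1=-\gamma_k\ ,\qquad \alpha_i=\tfrac14(\sigma_k-k-1+2i)\quad(2\le i\le k)\ .
\end{equation}
Two particular spherical functions will appear, of sizes $k$ and $k-1$ respectively:
\begin{equation}
\label{PhiH}
\Phi_k=\Psi_{-\rho+|\rho|\omega}\ ,\qquad
H(y)=\Psi_{(\alpha_2,\dots,\alpha_k)}(y)=(\det y)^{(1+\sigma_k)/4}\,\Xi_{k-1}(y)\ .
\end{equation}
On the $k$-dimensional shapes, for which $I_1\ge\dots\ge I_k>0$ and all later $I_i$ vanish, define the measure
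\begin{equation}
\label{mk}
\dd m_k=\Phi_k(I_1,\dots,I_k)\prod_{i<j\le k}(I_i-I_j)\prod_{i\le k}I_i^{-(k+1)/2}\ \dd I_2\cdots\dd I_k\ .
\end{equation}
Without the factor $\Phi_k$, this is the radial part of the invariant volume $\dd S$ on the space $\mathbb X_k=SL(k)/SO(k)$ of positive definite matrices modulo scalars. We normalise $\dd S$ accordingly.

\section{Image of random strain on the space of shapes}
\label{sec:strain}

The strain alone maps a matrix $X$ to $M_tX$, where $\dd M=2^{-1/2}\dd Z\,M$ and $M_0$ is the identity. In what follows $c$ and $C$ denote positive constants which do not depend on $\kappa$ or on the initial shape, and $\kappa\le1/2$.

\subsection{Moments}

Let $\theta\in\mathbb R^r$ have zero sum, and suppose that
\begin{equation}
\label{adm}
\theta_2<\tfrac12\ ,\qquad \theta_{i+1}-\theta_i<\tfrac12\quad(2\le i<r)\ ,\qquad
\theta_1\le\min(0,\theta_2)\le\theta_i\quad(i\ge2)\ .
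\end{equation}
We show that, for any $d\times r$ matrix $X$ of rank $r$,
\begin{equation}
\label{moment}
\Big\langle\prod_i g_i(M_tX)^{\theta_i}\Big\rangle\le C e^{t{\cal E}(\theta)}\prod_i g_i(X)^{\theta_i}\ ,\qquad
{\cal E}(\theta)=\sum_i\left[\theta_i^2-(i-1)\theta_i\right],
\end{equation}
with $C$ independent of $t$.

Let ${\bf n}_i$ be the Gram--Schmidt frame of the columns of $X_t=M_tX$. Write $\ell_i=\ell_i(X_t^\tp X_t)$, $T=\tr X_t^\tp X_t$ and $Q=X_tX_t^\tp/T$. Expanding $\ln\Delta_i$ to second order shows that its drift is $i(d-i-1)/2$, and we find
\[
\dd\ln\ell_i=\sqrt2\,{\bf n}_i^\tp\dd Z\,{\bf n}_i+(\tfrac d2-i)\,\dd t\ ,\qquad
\dd\ln T=\sqrt2\tr(\dd Z\,Q)+(\tfrac d2-\tr Q^2)\,\dd t\ .
\]
Take $\nu=(\min(0,\theta_2),\theta_2,\dots,\theta_r)$ and $\mu=\sum\nu_i=\nu_1-\theta_1\ge0$. The drift of $F=T^{-\mu}\prod\ell_i^{\nu_i}$, divided by $F$, is
\[
\sum_i\nu_i^2-2\mu\sum_i\nu_i\,{\bf n}_i^\tp Q\,{\bf n}_i+\mu(\mu+1)\tr Q^2-\sum_i i\nu_i\ .
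\]
The weights ${\bf n}_i^\tp Q\,{\bf n}_i$ are non-negative with unit sum, $\nu_i\ge\nu_1$, and $\tr Q^2\le1$. This expression is therefore at most $\sum\nu_i^2-2\mu\nu_1+\mu^2+\mu-\sum i\nu_i={\cal E}(\theta)$. It follows that $\langle F(X_t)\rangle\le e^{t{\cal E}(\theta)}F(X)$. Now replace $X$ by $XO$ and average over $O\in O(r)$. This turns $F$ into $T^{-\mu}\Psi_\nu$, which is comparable with $\prod g_i^{\theta_i}$ by (\ref{regular}). This proves (\ref{moment}).

\subsection{Green function for a needle}

Fix $2\le k\le r$, and let $X$ be a $d\times k$ matrix of rank $k$. Modulo scalars, $G=X_t^\tp X_t$ is a diffusion on $\mathbb X_k$ which commutes with all changes of basis of $\mathbb R^k$ (compare \cite{NRW}). Its generator is thus a multiple of the Laplacian. Let $x(G)$ be the ordered logarithms of the eigenvalues of $G$, shifted to have zero sum. By (\ref{gen}) with $\kappa=0$, the multiple is one if the distance from $S$ to $G$ is defined as $|x(S^{-1}G)|$.

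The transition density $p_t$ is a function of $x=x(S^{-1}G)$. We quote two results about the ratio
\begin{equation}
\label{heat}
p_t(x)\Big/\left[t^{-(k^2-1)/2}\;\Xi_k(e^x)\,e^{-|\rho|^2t-|x|^2/4t}\right].
\end{equation}
It is bounded for $t\ge1$ and all $x$ \cite{AJ,AO}. As $t\to\infty$ with $|x|=O(t)$, it is asymptotic to a function of $x/t$ which is continuous and positive on the closed chamber (\cite[Theorem 5.1.1]{AJ}, restated in \cite[section 2.3]{Pap}).

We shall observe the process at multiples of a time step $\tau\ge1$, to be chosen in section \ref{sec:lyap}. The Green function is ${\cal G}=\sum_{j\ge1}p_{j\tau}$. Because
\[
|\rho|^2t+\frac{|x|^2}{4t}=|\rho||x|+\frac{(|x|-2|\rho|t)^2}{4t}\ ,
\]
the sum is dominated by a Gaussian window of width of order $|x|^{1/2}$ around $t=|x|/2|\rho|$. Laplace's method gives
\begin{equation}
\label{green}
{\cal G}(x)\le C\,\Xi_k(e^x)\,w(|x|)\ ,\qquad w(u)=(1+u)^{1-k^2/2}e^{-|\rho|u}\ ,
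\end{equation}
and ${\cal G}\sim c\,\Xi_k w$ when $|x|\to\infty$ with $x/|x|\to\omega$.

A needle is described by $G=\diag(1,\kappa y)$, where $y=(y_2,\dots,y_k)$. Put $L=\ln(1/\kappa)$. We need the limit
\begin{equation}
\label{wall}
\Xi_k(1,\kappa y)\sim c\,L^{k-1}\det(\kappa y)^{1/4}\,\Xi_{k-1}(y)\qquad(\kappa\to0)\ ,
\end{equation}
which holds locally uniformly for positive $y$. It follows by induction from the trivial case $k=1$, with $\Xi_0=\Xi_1=1$. Integrating last over the final column ${\bf n}$ of $O$ in (\ref{psi}) gives
\begin{equation}
\label{recur}
\Xi_k(G)=(\det G)^{-1/4}\left\langle({\bf n}^\tp G^{-1}{\bf n})^{-k/4}\;\Xi_{k-1}(G|_{{\bf n}^\perp})\right\rangle_{\bf n}\ .
\end{equation}
Write ${\bf n}=(\cos\phi,{\bf m}\sin\phi)$ with $0\le\phi\le\pi/2$, and put $u=\sin\phi$. The measure is $c\,u^{k-2}\dd\phi\,\dd{\bf m}$. For fixed $K$, the region $u<K\sqrt\kappa$ contributes $O(\kappa^{(k-1)/4})$, which is negligible. In the remaining region the following hold up to factors which tend to one as $K\to\infty$: the eigenvalues of $G|_{{\bf n}^\perp}$ are $u^2$ and those of $\kappa y|_{{\bf m}^\perp}$, and ${\bf n}^\tp G^{-1}{\bf n}=u^2\,{\bf m}^\tp y^{-1}{\bf m}/\kappa$. By the induction hypothesis and the identity $\det(y|_{{\bf m}^\perp})=({\bf m}^\tp y^{-1}{\bf m})\det y$, this region contributes
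\[
c\,\kappa^{(k-1)/4}\left\langle({\bf m}^\tp y^{-1}{\bf m})^{-(k-1)/4}\,\Xi_{k-2}(y|_{{\bf m}^\perp})\right\rangle_{\bf m}
\int_{u>K\sqrt\kappa}\left(\ln\frac{u^2}\kappa\right)^{k-2}\frac{\dd\phi}u\ .
\]
The average equals $(\det y)^{1/4}\Xi_{k-1}(y)$ by (\ref{recur}), and the integral is asymptotic to $L^{k-1}/(2k-2)$. This establishes (\ref{wall}).

For the needle, $|x|=\omega\cdot x+O(1/L)$, so that $e^{-|\rho||x|}\sim\det(\kappa y)^{\sigma_k/4}$. Collecting the factors,
\begin{equation}
\label{needle}
{\cal G}\big(x(G)\big)\sim c\,a_k\,H(y)\ ,\qquad a_k=\kappa^{\gamma_k}L^{-k(k-2)/2}\ .
\end{equation}

We also need a bound for the whole range $1/\kappa\ge y_2\ge\dots\ge y_k>0$. Use (\ref{xi}), together with $|x|\ge\omega\cdot x$ and $1+L\le(1+x_1-x_2)(1+\ln^+y_2)$. The result is
\[
\Xi_kw\le Ca_k\left(1+\ln^+y_2+\ln^+y_k^{-1}\right)^{k^2}\prod_{i=2}^k y_i^{\alpha_i}\ .
\]
Each sum $\alpha_j+\dots+\alpha_k$ with $j\ge2$ is at least $1/2$, because $\alpha_2,\dots,\alpha_k$ increase and have mean $(1+\sigma_k)/4$. Summation by parts then gives $\prod\min(1,y_i)^{\alpha_i}\le\min(1,y_k)^{1/2}$. Hence, for any fixed $\eta>0$,
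\begin{equation}
\label{envelope}
\Xi_kw\le Ca_k\min(1,y_k)^{1/4}\,V_+(y)\ ,\qquad V_+=v_2^{\eta^2/2}\prod_{i=2}^kv_i^{\alpha_i}\ ,\qquad v_i=1+y_i\ .
\end{equation}
By (\ref{green}) and (\ref{needle}), $H$ obeys the same bound without the factor $a_k$. In particular $H$ extends continuously by zero to $y_k=0$.

\subsection{Time spent in a given set of shapes}

Let $q_k$ be the maximum of $(\rho\cdot x+|\rho||x|)/(x_1-x_k)$ over the chamber, with $\sum x_i=0$. By convexity it is attained on an edge of the chamber, so that
\begin{equation}
\label{qk}
q_k=\max_{1\le j<k}\left[\frac{j(k-j)}4+\sqrt{\frac{j(k-j)(k^2-1)}{48}}\,\right].
\end{equation}
Note that $q_2=\gamma_2$ and $q_3=\gamma_3$. For $q>q_k$ put $h_q=e^{-q(x_1-x_k)}=(g_k/g_1)^q$. Call a Lipschitz function $h(x)$ \emph{regular} if $|h|+|\nabla h|\le Ch_q$ for some $q>q_k$. Its potential is
\[
U(G)=\sum_{j\ge0}\langle h(G_{j\tau})\rangle=h(G)+\int{\cal G}\big(x(S^{-1}G)\big)\,h(S)\,\dd S\ .
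\]
We establish three properties of $U$ at $G=\diag(1,\kappa y)$:
\begin{align}
|U(G)|&\le Ca_k\min(1,y_k)^{1/4}\,V_+(y)\ ,\label{U1}\\
|U(G')-U(G)|&\le C\delta\,a_kV_+(y)\ ,\label{U2}\\
U(G)/a_k&\to c_*\,m_k(h)\,H(y)\qquad(\kappa\to0)\ .\label{U3}
\end{align}
In (\ref{U2}), the logarithms of the ordered eigenvalues of $G$ and $G'$ differ by at most $\delta\le1$. In (\ref{U3}), $m_k(h)=\int h\,\dd m_k$, the convergence is uniform for bounded $y$, and $c_*>0$ depends only on $k$ and $\tau$.

The triangle inequality gives $w(|x(S^{-1}G)|)\le w(|x(G)|)/w(|x(S)|)$. By (\ref{product}) and (\ref{green}), the average of ${\cal G}$ over rotations of $S$ is therefore at most
\begin{equation}
\label{dom}
C\,\Xi_k(G)\,w(|x(G)|)\;\Xi_k(S)/w(|x(S)|)\ .
\end{equation}
Since $q>q_k$, we have $h_q\le C\,\Xi_k\,w\,e^{-c|x|}$. The volume density is $O(e^{2\rho\cdot x})$, so (\ref{xi}) shows that $\int(\Xi_kh_q/w)\,\dd S$ converges. Thus $|U|\le C\,\Xi_kw$, and (\ref{U1}) follows from (\ref{envelope}).

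For (\ref{U2}), start the strain from $X$ and from $XD$, where $D$ is diagonal with entries between $e^{-\delta/2}$ and $e^{\delta/2}$. The ratios of corresponding singular values of $M_tXD$ and $M_tX$ stay within these limits for all time. So $|U(G')-U(G)|$ is at most $C\delta$ times the potential of $h_q$, to which (\ref{U1}) applies.

For (\ref{U3}), fix $S$ and let $S_\perp$ be its lower right block of size $k-1$. As $\kappa\to0$ the eigenvalues of $S^{-1}G$ are asymptotic to $(S^{-1})_{11}=\det S_\perp/\det S$ and to those of $\kappa S_\perp^{-1}y$. By (\ref{needle}), ${\cal G}/a_k$ tends to $c_*(\det S/\det S_\perp)^{\gamma_k}H(S_\perp^{-1}y)$. Averaging over rotations of $S_\perp$ by means of (\ref{product}) gives
\[
c_*H(y)\,(\det S/\det S_\perp)^{\gamma_k}(\det S_\perp)^{-(1+\sigma_k)/4}\,\Xi_{k-1}(S_\perp)\ .
\]
Averaging over all rotations of $S$ then gives $c_*H(y)\Psi_\nu(S)$, where $\nu+\rho=\frac14\sigma_k(-1,\dots,-1,k-1)$. This vector is a permutation of $|\rho|\omega$, so $\Psi_\nu=\Phi_k$. The bound (\ref{dom}) justifies taking the limit under the integral, and shows that $m_k(h_q)<\infty$. The term $h(G)$ is $o(a_k)$, and uniformity near $y_k=0$ follows from (\ref{U1}). In the language of \cite{GJT}, $\Phi_k$ is the rotational average of a Martin kernel in the direction $\omega$.

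\section{Effect of the Brownian motion}
\label{sec:noise}

We return to (\ref{sde}) with $\kappa>0$. Describe the shape by
\[
y_i=\frac{g_i}{\kappa g_1}\ ,\qquad v_i=1+y_i\qquad(2\le i\le r)\ ,
\]
with the conventions $y_{r+1}=0$ and $v_{r+1}=1$. At multiples of $\tau$, the vector $y=(y_2,\dots,y_r)$ is a Markov chain. Denote its transition operator by $P_\kappa$, its stationary law by $\pi_\kappa$, and stationary averages by $\pi_\kappa(f)$. By ellipticity we may restrict it to states of full rank.

\subsection{A single time step}

Start from the diagonal matrix $W_0$ with entries $1,\sqrt{\kappa y_2},\dots,\sqrt{\kappa y_r}$. Writing $M=M_\tau$, we have
\begin{equation}
\label{duhamel}
W_\tau=M\left(W_0+\sqrt\kappa\,J\right),\qquad J=2^{-1/2}\int_0^\tau R_t\,M_t^{-1}\,\dd B_t\ .
\end{equation}
Using operator norms, define
\[
\xi=2+\|M\|+\|M^{-1}\|+\|J\|+\|W_\tau\|+\|W_\tau\|^{-1}\ .
\]
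The matrices $M_t^{\pm1}$ obey linear equations, $\ln R_t$ has bounded drift and diffusion coefficients, and $1\le R_0^2\le r$. Every moment of $\xi$ is therefore bounded uniformly in $y$ and $\kappa$.

Multiplication by $M$ changes each singular value by a factor between $1/\xi$ and $\xi$. By Weyl's inequality, the term containing $J$ shifts each by at most $\sqrt\kappa\,\xi^2$. It follows that the values $v_i'$ after one step satisfy
\begin{equation}
\label{step}
\xi^{-C}\le v_i'/v_i\le\xi^C\ .
\end{equation}

\subsection{Limiting recursion}
\label{sec:limit}

Write $W_0=\diag(1,\sqrt\kappa\,Y)$, where $Y$ is any $(d-1)\times(n-1)$ matrix, and let $\kappa\to0$ with $Y$ convergent. Then $J$ converges in mean square to the integral in (\ref{duhamel}) with $R_t$ replaced by $|M_t{\bf e}_1|$. Let $\Theta$ be the lower right $(d-1)\times(n-1)$ block of this limit.

Factorise $M$ as an orthogonal matrix times an upper triangular matrix with positive diagonal. Let $\Lambda$ be the lower right block of size $d-1$ of the triangular factor, divided by its first diagonal entry. Remove the orthogonal factor from $W_\tau$ and divide by that entry. In the resulting matrix the first entry is $1+O(\sqrt\kappa)$, the rest of the first row and column is $O(\sqrt\kappa)$, and the remaining block is $\sqrt\kappa\,(Y'+o(1))$, where
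\begin{equation}
\label{kesten}
Y'=\Lambda\,(Y+\Theta)\ .
\end{equation}
Consequently $y'$ converges in probability to the squared singular values of $Y'$.

Iterating (\ref{kesten}) with independent copies of $(\Lambda,\Theta)$ defines matrices $Y_j$. Their squared singular values inherit the Markov property from the case $\kappa>0$; call the transition operator $P_0$. Given $Z$, the columns of $\Theta$ are independent, identically distributed, centred and non-degenerate Gaussian vectors. So every transition law of $P_0$ is equivalent to Lebesgue measure on the cone $y_2\ge\dots\ge y_r\ge0$, and $P_0$ has at most one invariant probability. Also $P_0$ maps bounded continuous functions to continuous functions.

\subsection{A uniform bound on the stationary law}
\label{sec:lyap}

Let $\theta$ satisfy (\ref{adm}) and ${\cal E}(\theta)<0$, and suppose that $\theta_i=0$ for $i>j$. Put $V_\theta=\prod_{i=2}^jv_i^{\theta_i}$. Choose $\tau$ so large that the factor $Ce^{\tau{\cal E}(\theta)}$ in (\ref{moment}) is below $1/8$. We claim that
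\begin{equation}
\label{drift0}
P_\kappa V_\theta\le\tfrac14V_\theta+C\prod_{i=2}^{j-1}v_i^{\theta_i}\ .
\end{equation}
Suppose first that $y_j\ge K$, with $K$ large. On the event $\xi^3\le K^{1/4}$, the first $j$ singular values of $W_\tau$ and $MW_0$ agree to relative accuracy $K^{-1/4}$. On this event $v_i/y_i$ and $v'_i/y'_i$ also tend to one uniformly as $K\to\infty$, for $i\le j$. By (\ref{moment}) the event contributes at most $(\frac18+o(1))V_\theta$. Its complement contributes $o(1)V_\theta$, by (\ref{step}) and the moment bounds on $\xi$. Fix $K$ so that the total is at most $V_\theta/4$. If instead $y_j<K$, then (\ref{step}) gives $P_\kappa V_\theta\le CV_\theta$, which is bounded by the last term of (\ref{drift0}).

We apply this to vectors close to the $\alpha^{(j)}$ of (\ref{alpha}). For $2\le j\le k$ and small $\eta>0$, set
\[
\theta^{(j)}_i=\alpha_i^{(j)}-\eta\,\delta_{ij}+\eta^2(j+1-i)\qquad(2\le i\le j)\ .
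\]
The later components vanish, and the first is fixed by the zero sum. If $k<r$, let $\theta^*$ be obtained from $\theta^{(k)}$ by setting component $k+1$ equal to $\eta$ and readjusting the first component. For small $\eta$ all of these vectors satisfy (\ref{adm}). In dimension $j$ we have ${\cal E}(\alpha^{(j)})=|\alpha^{(j)}+\rho|^2-|\rho|^2=0$, and differentiation gives
\[
{\cal E}(\theta^{(j)})=-\tfrac12j\sigma_j\,\eta+O(\eta^2)\ ,\qquad
{\cal E}(\theta^*)=-\tfrac12(\sigma_k+k+1)\,\eta+O(\eta^2)\ .
\]
These are negative. Moreover $\theta^{(j)}_i\le\theta^{(j-1)}_i$ for $2\le i<j$, because $\sigma_j-\sigma_{j-1}<1$. We now fix such an $\eta$, and any $\tau$ large enough for all of these vectors.

Along the list $\theta^*,\theta^{(k)},\dots,\theta^{(2)}$, the last term of (\ref{drift0}) for each vector is bounded by a multiple of $V_\theta$ for the next. For $\theta^{(2)}$ it is a constant. Take $V=V_{\theta^*}+\sum_jb_jV_{\theta^{(j)}}$ with $1\ll b_k\ll\dots\ll b_2$, omitting $V_{\theta^*}$ if $k=r$. Then
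\begin{equation}
\label{drift}
P_\kappa V\le\tfrac12V+C\ ,\qquad \pi_\kappa(V)\le 2C\ .
\end{equation}
The second inequality follows from the first because $V$ is bounded for each $\kappa>0$. By construction,
\begin{equation}
\label{Vdom}
V\ge v_2^{1/4}\ ,\qquad (v_{k+1}/v_k)^\eta\,V_+\le v_2^{-\eta^2/2}\,V\ .
\end{equation}

In particular the laws $\pi_\kappa$ are tight. By section \ref{sec:limit} any limit point is invariant under $P_0$. Hence $\pi_\kappa$ converges weakly to the unique invariant law $\pi_0$ of $P_0$. By Fatou's lemma (\ref{drift}) also holds at $\kappa=0$.

\section{Mixed model}
\label{sec:mixed}

\subsection{Planar clusters, and triangles in any dimension}

When $r=2$ a single variable suffices, namely $z=2\sqrt{I_1I_2}\in[0,1]$. Changing variables in (\ref{gen}) gives
\[
2{\cal L}=(1-z^2)(\epsilon+z^2)\,\partial_z^2+\left[\frac{\epsilon(s-2)(1-z^2)}z-2z(\epsilon+z^2)\right]\partial_z
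=\frac1P\,\partial_z\,(1-z^2)(\epsilon+z^2)P\,\partial_z\ ,
\]
where
\begin{equation}
\label{exact}
P(z)={\cal N}\,\frac{z^{s-2}}{(\epsilon+z^2)^{s/2}}\ ,\qquad s=\max(d,N-1)\ ,
\end{equation}
and ${\cal N}$ normalises $P$ on $[0,1]$. The invariant polynomials of $W/R$ are the polynomials $f$ in $z^2$. For these, $\int_0^1P\,{\cal L}f\,\dd z$ reduces to boundary terms which vanish. By section \ref{sec:gen}, (\ref{exact}) is the exact stationary density for every $\epsilon>0$. The case $s=2$ is the result of \cite{PW}, in which $z$ carries a sign.

Rescaling $z$ by $\sqrt\epsilon$ turns the normalisation into a beta integral, and gives
\begin{equation}
\label{norm}
{\cal N}\sim\frac{2\,\Gamma(s/2)}{\sqrt\pi\,\Gamma((s-1)/2)}\,\sqrt\epsilon\qquad(\epsilon\to0)\ .
\end{equation}

\subsection{General clusters}
\label{sec:main}

We can now give the main result. Recall $\gamma_k$, $m_k$ and $q_k$ from (\ref{gamma}), (\ref{mk}) and (\ref{qk}), and define
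\begin{equation}
\label{beta}
\beta_k(n)=\Gamma\!\left(\frac{2n+\sigma_k+1-k}4\right)^{k-1}\Bigg/\ \prod_{i=1}^{k-1}\Gamma\!\left(\frac{n-i}2\right).
\end{equation}

\begin{theorem}
For each $k\ge2$ there is a constant $c_k\in(0,\infty)$, with $c_2=1/2$, such that the following holds whenever $d\ge k$ and $N\ge k+1$. Let $h(I)$ be continuous on the closed ordered simplex, with $|h|\le CI_k^q$ for some $q>q_k$. Then the stationary average of $h$ in the model (\ref{model}) satisfies
\begin{equation}
\label{main}
\lim_{\epsilon\to0}\ \epsilon^{-\gamma_k}\,|\ln\epsilon|^{k(k-2)/2}\,\langle h\rangle
=c_k\,\beta_k(d)\,\beta_k(N-1)\int h\,\dd m_k\ .
\end{equation}
\end{theorem}

Since $m_k$ gives no mass to $\{I_k=\delta\}$, the same limit holds for the indicator of $\{I_k>\delta\}$, for any $0<\delta<1/k$.

The exponent has a simple interpretation. Under the strain, $x$ diffuses with a drift close to $2\rho$. The noise arrests this motion at a needle, with $g_2,\dots,g_k$ all of order $\epsilon g_1$. A return from there to the origin has the weight $e^{-\rho\cdot x-|\rho||x|}$ familiar from drift--diffusion problems, and used for triangles in \cite{WG}. For $k\ge3$ the needle does not lie along the direction of the drift, and this produces the square root in (\ref{gamma}).

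The proof has three parts: the limit exists, it is not zero, and it depends on $d$ and $N$ as stated.

\subsection{Existence of the limit}

First let $h$ be regular. Regard $h$, its potential $U$, and $H$ as functions of the state through its $k$ largest eigenvalues. Define
\[
{\cal S}_\kappa=(P_\kappa U-U+h)/a_k\ .
\]
The function $U$ is bounded, so stationarity gives the exact identity
\begin{equation}
\label{goldie}
\pi_\kappa(h)/a_k=\pi_\kappa({\cal S}_\kappa)\ .
\end{equation}

Let $\hat W_0$ be $W_0$ with all but its first $k$ diagonal entries set to zero. By the definition of the potential, $U-h=\langle U(M\hat W_0)\rangle$, so that
\[
a_k\,{\cal S}_\kappa(y)=\big\langle U(W_\tau)-U(M\hat W_0)\big\rangle\ .
\]
The estimate (\ref{step}) holds for $M\hat W_0$ as well, for $i\le k$. By (\ref{U1}), each term inside the average is thus at most $Ca_k\xi^CV_+(y)$ in magnitude.

Put $\zeta=(v_{k+1}/v_k)^{1/2}\le1$. From (\ref{duhamel}), $\|W_\tau-M\hat W_0\|\le2\xi^2\sqrt{\kappa v_{k+1}}$, while the $k$th singular value of $M\hat W_0$ is at least $\sqrt{\kappa y_k}/\xi$. If $\xi^3\zeta\le1/10$, then $y_k\ge v_k/2$, and the first $k$ singular values of the two matrices agree to relative accuracy $3\xi^3\zeta$. In that case (\ref{U2}) bounds the difference by $Ca_k\xi^C\zeta V_+$. If $\xi^3\zeta>1/10$, the same bound follows from the bounds on the separate terms. Taking the average, and using $\zeta\le(v_{k+1}/v_k)^\eta$ and (\ref{Vdom}), we obtain
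\begin{equation}
\label{source}
|{\cal S}_\kappa|\le C\,v_2^{-\eta^2/2}\,V\ .
\end{equation}

Now let $\kappa\to0$ with $y$ convergent. Equation (\ref{U3}) and section \ref{sec:limit} give
\[
{\cal S}_\kappa\to c_*\,m_k(h)\,{\cal S}_0\ ,\qquad {\cal S}_0=P_0H-H\ .
\]
Here the moments of $\xi$ justify taking the limit inside the average, and $h/a_k\to0$ because $q>\gamma_k$. The function ${\cal S}_0$ is continuous, and the choice $h=h_q$ shows that it obeys (\ref{source}). By (\ref{drift}) and (\ref{source}), the region $y_2>K$ contributes $O(K^{-\eta^2/2})$ to (\ref{goldie}), uniformly in $\kappa$. Since $\pi_\kappa\to\pi_0$, we conclude that
\begin{equation}
\label{limit}
\pi_\kappa(h)/a_k\to C_k(d,n)\,m_k(h)\ ,\qquad C_k(d,n)=c_*\,\pi_0({\cal S}_0)\ .
\end{equation}

Finally, let $h$ be as in the theorem, and choose $q_k<q'<q$. The ratio $h/h_{q'}$ is uniformly continuous on the simplex, and vanishes where $I_k=0$. For any $\delta>0$ we can therefore find a regular $\tilde h$ and a $\delta'>0$ such that
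\[
|h-\tilde h|\le\delta\,h_{q'}+C\,{\bf 1}\{I_{k+1}>\delta'\}\ .
\]
The last term is absent if $k=r$. Otherwise it vanishes on the support of $m_k$, and its stationary average is $O(a_{k+1})=o(a_k)$, by (\ref{limit}) with $k+1$ in place of $k$. Letting $\delta\to0$ extends (\ref{limit}) to $h$.

\subsection{Positivity of the amplitude}

We have no information on the sign of ${\cal S}_0$, so a separate argument is needed to show that $C_k>0$. Take $h=h_q$. Choose $K_0$ so large that the bounded set ${\cal A}=\{V<K_0\}$ has $\pi_0({\cal A})>0$, and that $P_\kappa V\le\frac34V$ outside ${\cal A}$. Start the chain $y(j)$ at a point $y\notin{\cal A}$, and let $j_{\cal A}$ be its first entrance time to ${\cal A}$. Summing the drift inequality in the usual way \cite{MT} gives $\langle\sum_{j<j_{\cal A}}V(y(j))\rangle\le4V(y)$. In particular $j_{\cal A}$ has a finite mean.

Optional stopping, together with (\ref{U1}) on ${\cal A}$ and (\ref{source}), now yields
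\begin{align}
\frac1{a_k}\Big\langle\sum_{j<j_{\cal A}}h(y(j))\Big\rangle
&=\frac{U(y)-\langle U(y(j_{\cal A}))\rangle}{a_k}+\Big\langle\sum_{j<j_{\cal A}}{\cal S}_\kappa(y(j))\Big\rangle\nonumber\\
&\ge\frac{U(y)}{a_k}-C-CV(y)\ .\label{excursion}
\end{align}
Consider the set ${\cal B}=\{K<y_k,\ y_2<2K,\ y_{k+1}<1\}$. On ${\cal B}$ we have $H\ge cK^{\gamma_k}$, whereas $V\le CK^{\gamma_k-\eta/2}$ because $\eta$ is small. By (\ref{U3}) we can fix $K$ so large that ${\cal B}$ is disjoint from ${\cal A}$, and that (\ref{excursion}) is at least one on ${\cal B}$ for all small $\kappa$.

Decompose the stationary average of $h\ge0$ according to the time of the last visit to ${\cal A}$. Keep only those excursions whose first step lands in ${\cal B}$. This gives
\[
\frac{\pi_\kappa(h)}{a_k}\ge\int_{\cal A}P_\kappa(y,{\cal B})\,\pi_\kappa(\dd y)\ .
\]
Both sets are relatively open, so the lower limit of the right-hand side is at least $\int_{\cal A}P_0(y,{\cal B})\,\pi_0(\dd y)$. This is positive by section \ref{sec:limit}. Hence $C_k(d,n)>0$.

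\subsection{Dependence on the dimension and the number of particles}

Start (\ref{kesten}) from $Y_0=0$. By (\ref{drift}), $\langle V(Y_j)\rangle$ is bounded. The time averages of the laws of the chain are therefore tight, and converge to $\pi_0$. Using (\ref{source}) and telescoping the sum of $\langle{\cal S}_0(Y_j)\rangle$, we find
\begin{equation}
\label{growth}
C_k(d,n)=c_*\lim_{j\to\infty}\frac1j\,\langle H(Y_j)\rangle\ .
\end{equation}
Here $H(Y)$ is evaluated at the $k-1$ largest eigenvalues of $Y^\tp Y$. The first $k-1$ columns of $Y_j$ obey the recursion for $n=k$. We use this to compare $C_k(d,n)$ with $C_k(d,k)$, taking the same $\tau$ for both.

Let $O$ be a uniformly distributed $(n-1)\times(k-1)$ matrix with orthonormal columns. Let $O_1$ be its top square block and $O_2$ the remainder. If $\nu_i+(k-i)/2>0$ for all $i$, then
\begin{equation}
\label{corner}
\big\langle\Psi_\nu(O_1^\tp O_1)\big\rangle=\prod_{i=1}^{k-1}
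\frac{\Gamma(\nu_i+\frac{k-i}2)\;\Gamma(\frac{n-i}2)}{\Gamma(\frac{k-i}2)\;\Gamma(\nu_i+\frac{n-i}2)}\ .
\end{equation}
To see this, write a standard Gaussian matrix as $O\Sigma^{1/2}$, with $\Sigma$ independent of $O$. Apply (\ref{product}) to the Gram matrix of its top block $O_1\Sigma^{1/2}$. By Bartlett's decomposition, the $\ell_i$ of that Gram matrix are independent chi-squared variables with $k-i$ degrees of freedom, and those of $\Sigma$ have $n-i$. Dividing their moments gives (\ref{corner}).

Two choices of $\nu$ are needed. The choice $\nu_i=\alpha_{i+1}$ gives
\[
\chi\equiv\langle H(O_1^\tp O_1)\rangle=\beta_k(k)/\beta_k(n)\ .
\]
The choice $\nu_i=\alpha_{i+1}-\alpha_k$ has $\nu_i+(k-i)/2=1/2$, and shows that
\begin{equation}
\label{finite}
\big\langle H(O_1^\tp O_1)\det(O_1^\tp O_1)^{-\alpha_k}\big\rangle<\infty\ .
\end{equation}

Define $\bar H(Y)=\chi^{-1}\langle H(O^\tp Y^\tp YO)\rangle_O$. To compare it with $H(Y)$, take $Y^\tp Y=\diag(\hat y,\check y)$, where $\hat y=(y_2,\dots,y_k)$ and $\check y$ holds the remaining eigenvalues. Both functions vanish if $y_k=0$. Otherwise put $\delta=y_{k+1}/y_k\le1$ and $E=O_2O_1^{-1}$. Then
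\[
O^\tp Y^\tp YO=O_1^\tp\left(\hat y+E^\tp\check yE\right)O_1\ \ge\ O_1^\tp\hat y\,O_1\ ,
\]
and the ratio of the determinants of the two sides is at most $D_\delta=\det(1+\delta E^\tp E)$. Since $1+E^\tp E=(O_1O_1^\tp)^{-1}$, the quantity $D_\delta$ depends only on the singular values of $O_1$, and $D_\delta\le\det(O_1^\tp O_1)^{-1}$.

Each $\ell_i$ is a Schur complement, and so increases with the matrix. The product of the $\ell_i$ is the determinant, and $|\alpha_i|\le\alpha_k$ for $i\ge2$. By (\ref{psi}), the values of $H$ on the two sides therefore have a ratio between $D_\delta^{-\alpha_k}$ and $D_\delta^{\alpha_k}$. Averaging over left rotations of $O_1$ with (\ref{product}), we obtain
\[
\big\langle H(O_1^\tp O_1)D_\delta^{-\alpha_k}\big\rangle\ \le\ \chi\,\frac{\bar H(Y)}{H(Y)}\ \le\ \big\langle H(O_1^\tp O_1)D_\delta^{\alpha_k}\big\rangle\ .
\]
By (\ref{finite}) and dominated convergence, $\bar H/H$ is bounded, and tends to one uniformly as $\delta\to0$. Where $\delta$ is bounded below, (\ref{envelope}) and (\ref{Vdom}) give $H\le CV$. So for every $\delta'>0$ there is a constant $C$ with $|\bar H-H|\le\delta'H+CV$. We may therefore replace $H$ by $\bar H$ in (\ref{growth}).

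The law of $Y_j$ is invariant under right rotations. Hence $\chi\langle\bar H(Y_j)\rangle$ is the mean of $H$ for the first $k-1$ columns of $Y_j$, and
\[
C_k(d,n)=C_k(d,k)\,\beta_k(n)/\beta_k(k)\ .
\]
The symmetry between $d$ and $n$ found in section \ref{sec:gen} then gives $C_k(d,n)=C_k(k,k)\beta_k(d)\beta_k(n)/\beta_k(k)^2$. Since $\kappa=\epsilon/2$, this is (\ref{main}), with $c_k=2^{-\gamma_k}C_k(k,k)/\beta_k(k)^2$.

For $k=2$ we have $\Phi_2=1$, $\dd m_2=4\,\dd z/z^2$ and $\beta_2(n)=\Gamma(n/2)/\Gamma((n-1)/2)$. Comparison with (\ref{norm}) at $s=2$ gives $c_2=1/2$, which completes the proof. Equation (\ref{norm}) for $s>2$ provides an independent check of the factor $\beta_2$.

\section{Tetrahedra}
\label{sec:tetra}

Take $d=3$ and $N=4$. At weak noise a typical tetrahedron is a needle: $(2/\epsilon)(I_2,I_3)$ converges in law to $\pi_0$. The theorem describes two kinds of departure from this state.

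The more frequent is a flat tetrahedron, $k=2$. Since $\beta_2(3)=\sqrt\pi/2$, these shapes have the weight $\frac\pi2\sqrt\epsilon\,\dd z/z^2$, where $z=2\sqrt{I_1I_2}$. They determine the mean of $I_2$:
\begin{equation}
\label{I2}
\langle I_2\rangle\sim\frac\pi2\sqrt\epsilon\int_0^1\frac{1-\sqrt{1-z^2}}{2z^2}\,\dd z=\frac{\pi(\pi-2)}8\,\sqrt\epsilon\ .
\end{equation}
For general $d$ and $N$ the coefficient is $(\frac\pi2-1)\beta_2(d)\beta_2(N-1)$.

The rarer is a fully three-dimensional tetrahedron, $k=3$, with $\gamma_3=\frac12+\frac1{\sqrt3}\approx1.077$. Writing out (\ref{PhiH}) gives
\begin{equation}
\label{phi3}
\Phi_3(I)=(I_1I_2I_3)^{-\frac1{2\sqrt3}}\left\langle\Big(\sum_iI_i\,n_i^2\Big)^{\frac{\sqrt3-1}2}\Big(\sum_i\frac{m_i^2}{I_i}\Big)^{-\frac12}\right\rangle,
\end{equation}
where the average is over uniformly distributed orthonormal pairs ${\bf n},{\bf m}$ in $\mathbb R^3$. The law of the shape conditioned on $I_3>\delta$ converges to the normalised restriction of $m_3$, which contains no unknown constant.

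Whenever $k=r$, the limit (\ref{main}) also holds for the densities. Indeed, on the open set $I_1>\dots>I_r>0$ the density divided by $a_r$ is locally bounded in $L^1$, and it is annihilated by the adjoint of (\ref{gen}). The coefficients of this operator converge smoothly to those of an elliptic operator as $\kappa\to0$. Interior elliptic estimates then give locally uniform convergence, together with all derivatives. This proves (\ref{headline}).

The moments of $I_3$ change their scaling at the order $\gamma_3$. With constants $0<C_q<\infty$,
\begin{equation}
\label{I3}
\langle I_3^q\rangle\sim C_q\times
\begin{cases}
\epsilon^q\ ,&0<q<\gamma_3\ ,\\
\epsilon^{\gamma_3}|\ln\epsilon|^{-3/2}\ ,&q>\gamma_3\ .
\end{cases}
\end{equation}
The second line is the theorem, since $q_3=\gamma_3$. For the first, note that $\alpha_2^{(3)}>0$, so that $V\ge v_3^{\gamma_3-\eta}$. For small $\eta$, (\ref{drift}) then makes $y_3^q$ uniformly integrable, and $C_q=2^{-q}\pi_0(y_3^q)$. In particular $\langle I_3\rangle$ is of order $\epsilon$ while $\langle I_2\rangle$ is of order $\sqrt\epsilon$, although the typical values of $I_2$ and $I_3$ are comparable.

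Last, we show why the method used for triangles cannot be carried over. The density (\ref{exact}) has zero probability current. Suppose that this were true for some $r\ge3$, along a sequence $\epsilon\to0$. In the limit, $\Phi_r\,\dd S$ would have zero current for the Laplacian on $\mathbb X_r$, and so $\Phi_r$ would be constant. This requires $|\rho|\omega$ to be a permutation of $\rho$. But $\omega$ has $r-1\ge2$ equal components, whereas those of $\rho$ are distinct. Detailed balance therefore fails for all sufficiently small $\epsilon$ whenever $d\ge3$ and $N\ge4$.

\section{Summary}
\label{sec:summary}

We have extended the solution of the Pumir--Wilkinson model from planar triangles to clusters of any size in any dimension. For planar clusters, and for triangles in space, the distribution is (\ref{exact}) at every noise level. In general, weak noise produces a hierarchy of increasingly rare shapes, one for each dimension $k$ which the cluster can span. Equation (\ref{main}) gives the power of $\epsilon$, the logarithmic factor, the distribution of shapes and the dependence on $d$ and $N$ at every level. The tail of the Lorentzian of \cite{PW} is the level $k=2$. An irrational exponent, a logarithm and a probability current all appear first for tetrahedra.

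Two things are not obtained here. When $d\ge3$ and $N\ge4$ we have no closed form at finite $\epsilon$. Also, the constants $c_k$ with $k\ge3$ are characterised by (\ref{growth}) and proved to be positive and finite, but we have not evaluated them.

\end{document}
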